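\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\IR{{\mathbb R}}\def\IE{{\mathbb E}}\def\IZ{{\mathbb Z}}
\def\cE{{\mathcal E}}\def\cS{{\mathcal S}}\def\cV{{\mathcal V}}
\def\cL{{\mathcal L}}\def\cD{{\mathcal D}}\def\cN{{\mathcal N}}
\def\cT{{\mathcal T}}\def\cH{{\mathcal H}}
\def\ve{\varepsilon}\def\vp{\varphi}\def\ov{\overline}
\def\wt{\widetilde}\def\wh{\widehat}
\def\la{\langle}\def\ra{\rangle}

\begin{document}

\begin{center}
{\bf THE SHARP STIRRING THRESHOLD FOR THE INVISCID LIMIT\\ TO THE EFFECTIVE ENERGY-ENSTROPHY DIFFUSION}
\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Sznitman and Widmayer studied a stationary Galerkin-Navier-Stokes type diffusion with viscosity $\ve$ and a random stirring of fixed strength $\kappa$. They proved that its enstrophy and energy converge, as $\ve\to0$, to an effective diffusion in a planar cone, and asked how fast $\kappa$ may vanish with $\ve$. We show that $\kappa/\ve\to\infty$ suffices for every drift, with an error of the optimal order $\ve/\kappa$. This condition cannot be weakened, even for Galerkin projections of the Navier-Stokes equation. The inviscid limit also exists when $\kappa/\ve$ has a finite limit, in particular without stirring, and we give a criterion for it to be the effective diffusion. For the usual truncations on the square torus, stirring the phases of two Fourier modes is enough. We also sharpen the inviscid condensation bound.
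\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Under mild conditions, a Galerkin projection of the two-dimensional Navier-Stokes equation with Brownian forcing has a unique stationary distribution, see \cite{EM}. When forcing and viscosity vanish in a balanced way, the densities of these distributions obey uniform bounds, see \cite{BL}, but their limit is hard to describe. Sznitman and Widmayer added a random stirring which conserves energy and enstrophy. They showed in \cite{SWb} that these two quantities then converge to an explicit diffusion, constructed in \cite{SWa}, which for suitable forcings condenses on the lowest modes. The stirring is not part of the fluid equation, and both articles ask for the speed at which it can be removed, see in particular Remark 5.2 of \cite{SWb}. The present article answers this question.

\medskip
To state the results, we first take the framework of \cite{SWb}; Section 1 contains the definitions. On $\IR^N$, $N=2n$, one considers the stationary diffusion $X$ with generator
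\begin{equation}\label{0.1}
\cL=L+\frac1\ve\,(B+\kappa\cD),\qquad \cD=\frac12\sum_{j=1}^M Z_j^2,\qquad \ve>0,\quad 0\le\kappa\le1 .
\end{equation}
Here $L$ is an Ornstein-Uhlenbeck operator, which accounts for dissipation and forcing. The drift $B$ and the stirring fields $Z_j$ are divergence free. They conserve $u=\sum_i s_i$ and $v=\sum_i s_i/\mu_i$, where $s_i=x_{2i-1}^2+x_{2i}^2$ and $1=\mu_1<\dots<\mu_n$. The stirring of \cite{SWb} involves of the order of $N^3$ fields. Theorem 5.1 of \cite{SWb} states that for fixed $\kappa>0$ the law of $W=(u(X),v(X))$ converges, as $\ve\to0$, to the law $\wt P$ of the effective diffusion. We prove in Corollary \ref{cor4} that
\begin{equation}\label{0.2}
\text{the law of $W$ converges to $\wt P$ whenever $\ve\to0$ and $\kappa/\ve\to\infty$.}
\end{equation}
The convergence is quantitative, and it extends to the $N$-dimensional stationary law. Let $\ov\nu$ be the mixture of the microcanonical measures on the level sets of $(u,v)$, weighted by the stationary distribution of the effective diffusion. Theorem \ref{theo6} shows that
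\begin{equation}\label{0.3}
\|{\rm Law}(X_0)-\ov\nu\|_{TV}\le c\,\ve/\kappa,\quad\text{with $c$ independent of $\ve$, $\kappa$ and $B$,}
\end{equation}
and gives the same rate for the Laplace transforms of multi-time correlations. The order $\ve/\kappa$ in (\ref{0.3}) is optimal, see Remark \ref{rem6}.

\medskip
We also treat the remaining range of $\kappa$. By Theorem \ref{theo3},
\begin{equation}\label{0.4}
\begin{array}{l}
\text{if $\ve\to0$ and $\kappa/\ve\to\gamma\in[0,\infty]$, the laws of $X_0$ and of $W$ converge,}\\
\text{and the limits depend on $(\ve,\kappa)$ only through $\gamma$.}
\end{array}
\end{equation}
In particular the stationary law of the unstirred equation has an inviscid limit, with no need to pass to subsequences, and a stirring of strength $o(\ve)$ does not alter it. Corollary \ref{cor4} then shows that for each drift $B$ there are only two possibilities:
\begin{equation}\label{0.5}
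\begin{array}{l}
\text{either $W$ converges to $\wt P$ for all forcings and all $\kappa=\kappa_\ve$, including $\kappa=0$,}\\
\text{or, for all forcings outside a hyperplane, it does so if and only if $\kappa_\ve/\ve\to\infty$.}
\end{array}
\end{equation}
The first case occurs exactly when the first integrals of $B$ of Sobolev class $H^1$ are uncorrelated with the $s_i$ on the level sets of $(u,v)$. Theorem \ref{theo5b} gives a Galerkin projection of the Navier-Stokes equation, within the framework of \cite{SWb} and with all modes interacting, for which $\kappa_\ve/\ve\to\infty$ is necessary for every forcing. So the stirring cannot be dispensed with in general. We do not decide which case of (\ref{0.5}) holds for large spectral truncations, and we know of no drift in the framework of \cite{SWb} for which the first case can be verified.

\medskip
Except for the rate of convergence, our arguments allow repeated values among the $\mu_i$, as well as much smaller families of stirring fields. They thus cover the truncations $0<|k|\le\rho$ on the square torus, which \cite{SWb} excludes. For these, with $\rho^2\ge5$, Theorem \ref{theo5a} shows that
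\begin{equation}\label{0.6}
\begin{array}{l}
\text{the analogue of (\ref{0.2}) holds when the stirring only rotates}\\
\text{the phases of the two Fourier modes $(1,0)$ and $(1,1)$.}
\end{array}
\end{equation}
Finally, with $B_0,B_1$ the forcing intensities in (\ref{1.7}) and $\ov\mu$ the average of those $\mu_i$ which exceed $1$, Theorem \ref{theo7} gives, in the regimes (\ref{0.2}) and (\ref{0.6}),
\begin{equation}\label{0.7}
2\lim \IE[u(X_0)-v(X_0)]\le (B_1-B_0)/\ov\mu .
\end{equation}
When $\mu_i$ is of order $i$ and $B_0,B_1$ are given, this is of order $N^{-1}$, whereas Theorem 6.1 of \cite{SWb} yields $N^{-1/2}$.

\medskip
The proof in \cite{SWb} compares $X$ with the fast motion on short time intervals, and uses heat kernel bounds on the non-singular level sets. We use energy estimates instead, from which $B$ drops out. The principle that a large incompressible drift restricts a Dirichlet form to its $H^1$ first integrals is known, see \cite{BHN}, \cite{CKRZ}, \cite{BvR}, \cite{BR}, \cite{FS}. When $\kappa=0$, the convergence of resolvents in Theorem \ref{theo3} is an instance of it, closest to \cite{BR}. Convergence of the stationary laws was obtained for a three-dimensional quadratic system in \cite{MP}. The rate (\ref{0.3}) combines the Aubin-Nitsche duality argument of numerical analysis with two further estimates: a Poincar\'e inequality which is uniform across the singular level sets, and a second order bound for the effective operator. The latter plays a role similar to that of elliptic regularity in \cite{DMS}. The bound (\ref{0.7}) rests on the monotonicity property found in \cite{SWa}.

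\medskip
The article is organized as follows. Section 1 fixes the notation, and Section 2 derives the uniform estimates. Section 3 constructs the inviscid limits, and Section 4 determines when they are effective. Section 5 treats Navier-Stokes drifts, Section 6 the rate of convergence, and Section 7 condensation. The two estimates needed for the rate are proved in Appendices A and B.

\section{The set-up}

This section introduces the diffusions and the bilinear forms attached to them. We are given $N=2n$ with $n\ge4$, $a>0$, and numbers
\begin{equation}\label{1.1}
1=\mu_1\le\dots\le\mu_n,\quad \mu_n>1,\qquad \lambda_{2i-1}=\lambda_{2i}=\mu_i,\qquad \delta_{2i-1}=\delta_{2i}\in(-1,0].
\end{equation}
We call the spectrum {\it simple} when the $\mu_i$ are distinct, as is assumed in \cite{SWa}, \cite{SWb}. Throughout the article, positive constants $c,c'$ may change from line to line. Unless indicated otherwise they depend only on $a$ and the data in (\ref{1.1}), and not on $\ve$, $\kappa$, the drift or the stirring.

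We write $x_{2i-1}+{\rm i}x_{2i}=\sqrt{s_i}\,e^{{\rm i}\theta_i}$, and
\begin{equation}\label{1.2}
w=(u,v)=\Big(\sum_i s_i,\ \sum_i s_i/\mu_i\Big)\in C=\{0\le v\le u\le\mu_nv\}.
\end{equation}
A vector field is {\it conservative} if it is polynomial, divergence free, and annihilates $u$ and $v$. In (\ref{0.1}) we allow any conservative fields $B,Z_1,\dots,Z_M$, and
\begin{equation}\label{1.3}
L=\sum_\ell(\sigma_\ell\partial_\ell^2-\lambda_\ell x_\ell\partial_\ell),\qquad \sigma_\ell=\frac a2\lambda_\ell(1+\delta_\ell).
\end{equation}
The {\it full stirring} consists of the rotations $R_i=\partial_{\theta_i}$, $1\le i\le n$, and of the fields
\begin{equation}\label{1.4}
T_J=\sum_{\rm cyclic}(\lambda_{\ell_1}^{-1}-\lambda_{\ell_2}^{-1})\,x_{\ell_1}x_{\ell_2}\partial_{\ell_3},
\end{equation}
where $J=(\ell_1,\ell_2,\ell_3)$ runs over the increasing triples with entries in three different pairs $\{2i-1,2i\}$. For a simple spectrum this is the stirring of \cite{SWb}.

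The operator $\cL$ is elliptic and $\cL u\le c-2u$. Hence, as in Proposition 1.3 of \cite{SWb}, the diffusion does not explode and has a unique stationary distribution. We write $\IE$ for the stationary expectation, and $Q^{\ve,\kappa}$ for the law of $W=(U,V)=w(X)$ on $C(\IR_+,C)$.

\medskip
Our reference measure is the Gaussian probability $m$ with density proportional to $e^{-u/2a}$. The scalar product $\la\cdot,\cdot\ra$ and the norms $\|\cdot\|_p$ refer to $m$, and $\Pi$ is the conditional expectation given $w$. Given $w$ in the interior $\mathring C$ of $C$, the angles are independent and uniform, and $s$ is independent of them and uniform on the polytope $\Delta_w\subset\IR_+^n$ defined by (\ref{1.2}). These are the conditional laws used in \cite{SWa}, \cite{SWb}. Set $\eta_i^1=1-1/\mu_i$, $\eta_i^2=\mu_n/\mu_i-1$, and $y_j=\sum_i\eta_i^js_i$, so that $y_1=u-v$ and $y_2=\mu_nv-u$. In the coordinates $s_2,\dots,s_{n-1}$,
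\begin{equation}\label{1.5}
\Delta_w=\Big\{s_i\ge0;\ \sum_{1<i<n}\eta_i^js_i\le y_j\ \text{ for }j=1,2\Big\}.
\end{equation}
The barycenter of $\Delta_w$ has coordinates $\wh q_i(w)=\Pi s_i$, which are positive, continuous on $\mathring C$, and at most $u$. For smooth $\psi$ one has
\begin{equation}\label{1.6}
\begin{split}
\cL(\psi\circ w)=L(\psi\circ w)={}&2a\sum_i\mu_i(1+\delta_{2i})\,s_i\,(\partial_u+\mu_i^{-1}\partial_v)^2\psi\\
&+\Big(B_1-2\sum_i\mu_is_i\Big)\partial_u\psi+(B_0-2u)\,\partial_v\psi,
\end{split}
\end{equation}
where
\begin{equation}\label{1.7}
B_0=a\sum_\ell(1+\delta_\ell),\qquad B_1=a\sum_\ell\lambda_\ell(1+\delta_\ell).
\end{equation}
The effective operator $\wt A$ is obtained by replacing $s_i$ with $\wh q_i$ in (\ref{1.6}). We call a law $Q$ on $C(\IR_+,C)$ {\it effective} if it is stationary, $Q(W_0\in\mathring C)=1$, and $\psi(W_t)-\int_0^t\wt A\psi(W_r)\,dr$ is a $Q$-martingale for all $\psi\in C_c^\infty(\IR^2)$. By Proposition 4.2 of \cite{SWa}, and the argument below (5.4) of \cite{SWb},
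\begin{equation}\label{1.8}
\text{for a simple spectrum there is exactly one effective law, denoted by $\wt P$.}
\end{equation}

Let $H^1=\{f\in L^2(m);\ |\nabla f|\in L^2(m)\}$. We use three standard facts: the Gaussian Poincar\'e inequality, the bound $\|\,|x|f\|_2\le c\|f\|_{H^1}$, and the compactness of the embedding of $H^1$ in $L^2(m)$. The last one implies that
\begin{equation}\label{1.9}
\|f\|_2\le\eta\|f\|_{H^1}+c(\eta)\|f\|_1\quad\text{for all }\eta>0 .
\end{equation}
With $\tau_\ell=\lambda_\ell(1-\delta_\ell)/2>0$, we define
\begin{equation}\label{1.10}
\cE(f,g)=\sum_\ell\int(\sigma_\ell\,\partial_\ell f\,\partial_\ell g+\tau_\ell x_\ell\,\partial_\ell f\;g)\,dm,\qquad
\cS(f,g)=\frac12\sum_j\la Z_jf,Z_jg\ra,
\end{equation}
as well as $\cE_\alpha=\cE+\alpha\la\cdot,\cdot\ra$ and $\cS(f)=\cS(f,f)\in[0,\infty]$. On test functions one has $\cE(f,g)=-\la Lf,g\ra$ and $\cS(f,g)=-\la\cD f,g\ra$, and $B$ is antisymmetric. The form $\cE$ is bounded on $H^1$. Since $\int x_\ell\,\partial_\ell(f^2)\,dm=\int(x_\ell^2/a-1)f^2dm$,
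\begin{equation}\label{1.11}
\cE_\alpha(f,f)\ge c\|f\|_{H^1}^2\quad\text{for }\alpha\ge\alpha_0=1+\frac12\sum_\ell\tau_\ell .
\end{equation}

The space $\ov\cV=\{f\in H^1;\ \Pi f=f\}$ plays a central role. To recognize its elements, let $\cT=\{\xi\in\IR^n;\ \sum\xi_i=\sum\xi_i/\mu_i=0\}$. This space has dimension $n-2$ and contains the vectors $\nu_{ijk}=\sum_{\rm cyclic}(\mu_i^{-1}-\mu_j^{-1})e_k$. When $J$ has its entries in the pairs number $i,j,k$,
\begin{equation}\label{1.12}
T_J\big(F(s)\big)=2x_{\ell_1}x_{\ell_2}x_{\ell_3}\ \nu_{ijk}\cdot\nabla F(s).
\end{equation}

\begin{lemma}\label{lem1}
Conservative fields annihilate $\ov\cV$. Conversely, let $f\in H^1$ satisfy $R_if=0$ for all $i$, so that $f=F(s)$ with $F\in H^1_{\rm loc}((0,\infty)^n)$. If $\xi\cdot\nabla F=0$ for a family of vectors $\xi$ spanning $\cT$, then $f\in\ov\cV$. In particular, $f\in\ov\cV$ if all fields of the full stirring annihilate $f$.
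\end{lemma}

\begin{proof}
Use $(u,v,s_2,\dots,s_{n-1})$ as linear coordinates on $(0,\infty)^n$. The slices with fixed $w$ are convex. Hence $F\in H^1_{\rm loc}$ is a function of $w$ (which then lies in $H^1_{\rm loc}(\mathring C)$) if and only if its derivatives along $\cT$ vanish. In that case $\nabla f$ is a.e.\ a combination of $\nabla u$ and $\nabla v$. This proves the first two claims. The last one follows from (\ref{1.12}), because the $\nu_{1jn}$, $1<j<n$, span $\cT$.
\end{proof}

\section{Uniform controls}

In this section we bound the resolvent and the stationary density, uniformly in $\ve$, $\kappa$, the drift and the stirring. We write $G_\alpha f(x)=\IE_x\int_0^\infty e^{-\alpha t}f(X_t)\,dt$. Terms containing $\cS$ are omitted when $\kappa=0$.

\begin{proposition}\label{prop2a}
For $\alpha\ge\alpha_0$, the kernel $G_\alpha$ defines a bounded operator on $L^2(m)$. If $f\in L^2(m)$ and $g=G_\alpha f$, then $g\in H^1$,
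\begin{equation}\label{2.1}
\cE_\alpha(g,g)+\frac\kappa\ve\,\cS(g)\le\la f,g\ra,\qquad \|g\|_{H^1}^2+\frac\kappa\ve\,\cS(g)\le c\|f\|_2^2,
\end{equation}
and for compactly supported $\vp\in H^1$,
\begin{equation}\label{2.2}
\cE_\alpha(g,\vp)+\frac\kappa\ve\,\cS(g,\vp)+\frac1\ve\la g,B\vp\ra=\la f,\vp\ra .
\end{equation}
The same holds for $g=G_\alpha^*f$, with $\cE_\alpha(\vp,g)$ and $-B$ in place of $\cE_\alpha(g,\vp)$ and $B$.
\end{proposition}

\begin{proof}
The left member of (\ref{2.2}) is a bounded form on $H_0^1(\{|x|<r\})$. It is coercive by (\ref{1.11}), since $\la g,Bg\ra=0$. The Lax-Milgram theorem provides a solution operator $G_{\alpha,r}$, whose adjoint solves the transposed problem, and both satisfy (\ref{2.1}). For smooth $f$, elliptic regularity and It\^o's formula show that $G_{\alpha,r}f$ is the resolvent of the diffusion killed on leaving the ball. This extends to $f\in L^2(m)$ by a monotone class argument.

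As there is no explosion, monotone convergence gives $G_{\alpha,r}f\to G_\alpha f$ in $L^2(m)$ when $r\to\infty$, and the adjoints converge weakly. By (\ref{2.1}) both convergences hold weakly in $H^1$. Then (\ref{2.2}) passes to the limit, and so does (\ref{2.1}), by weak lower semicontinuity.
\end{proof}

We will twice use the following fact about a positive operator $T$ on $L^2(m)$ which preserves $m$-integrals:
\begin{equation}\label{2.3}
\text{if $Tk=k$, then $Tk^+=k^+$ and $Tk^-=k^-$.}
\end{equation}
Indeed, $Tk^\pm\ge k^\pm$, and the two members have the same integral.

\begin{proposition}\label{prop2b}
The stationary distribution has a density $h=h^{\ve,\kappa}$ with respect to $m$. One has $h=\alpha_0G_{\alpha_0}^*h$, and
\begin{equation}\label{2.4}
\cE(h,h)+\frac\kappa\ve\,\cS(h)\le0,\qquad \|h\|_{H^1}^2+\frac\kappa\ve\,\cS(h)\le c .
\end{equation}
Moreover, with $S_t^i=\int_0^ts_i(X_r)\,dr$, the laws of $(W,S)$ form a tight family.
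\end{proposition}

\begin{proof}
The operator $\alpha_0G_{\alpha_0}$ is compact on $L^2(m)$ and fixes the constants. So its adjoint has a non-zero fixed point, which by (\ref{2.3}) can be chosen to be a probability density $h$. The measure $h\,dm$ is invariant under the kernel $\alpha_0G_{\alpha_0}$, hence under the semigroup. The first inequality of (\ref{2.4}) is (\ref{2.1}) with $f=\alpha_0h$. The second follows from it by (\ref{1.11}), (\ref{1.9}) and $\|h\|_1=1$.

By the Cauchy-Schwarz inequality, each moment of $X_0$ is thus uniformly bounded. By (\ref{1.6}), the processes $U_t-B_1t+2\sum_i\mu_iS^i_t$ and $V_t-B_0t+2\sum_iS^i_t$ are martingales. The brackets $[U,U]_t$, $[U,V]_t$, $[V,V]_t$ are equal to
\begin{equation}\label{2.5}
4a\sum_i\beta_i^{(p)}S^i_t\quad\text{with }p=1,0,-1,\qquad\text{where }\beta_i^{(p)}=\mu_i^p(1+\delta_{2i}).
\end{equation}
The Burkholder-Davis-Gundy inequality gives $\IE[|W_{r+t}-W_r|^4+|S_{r+t}-S_r|^4]\le ct^2$ for $t\le1$. Tightness follows from Kolmogorov's criterion, as in Section 4 of \cite{SWb}.
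\end{proof}

\section{The inviscid limits}

In this section we show that a limit exists in each of the regimes
\begin{equation}\label{3.1}
\ve\to0,\qquad 0\le\kappa\le1,\qquad \kappa/\ve\to\gamma\in[0,\infty].
\end{equation}
The relevant spaces of first integrals are
\begin{equation}\label{3.2}
\begin{split}
\cV_0&=\{f\in H^1;\ Bf=0\},\qquad \cV_\infty=\{f\in\cV_0;\ \cS(f)=0\},\\
\cV_\gamma&=\{f\in\cV_0;\ \cS(f)<\infty\}\quad\text{for }0<\gamma<\infty .
\end{split}
\end{equation}
For $0<\gamma<\infty$ we set $\cE^\gamma=\cE+\gamma\cS$ and give $\cV_\gamma$ the square norm $\|f\|_{H^1}^2+\cS(f)$. For $\gamma=0$ or $\infty$ we set $\cE^\gamma=\cE$ and use the norm of $H^1$. These are Hilbert spaces containing $\ov\cV$. They are stable under composition with Lipschitz functions, and under multiplication by $\chi(w)$, $\chi\in C_c^\infty(\IR^2)$. Cutting off in $u$, one sees that compactly supported functions are dense in $\cV_\gamma$ and in $\ov\cV$.

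For $\alpha\ge\alpha_0$ and $f\in L^2(m)$, we denote by $G_\alpha^\gamma f$ the unique $g\in\cV_\gamma$ such that
\begin{equation}\label{3.3}
\cE^\gamma(g,\vp)+\alpha\la g,\vp\ra=\la f,\vp\ra\quad\text{for all }\vp\in\cV_\gamma .
\end{equation}
Note that $G^\gamma_\alpha f=0$ if and only if $f$ is orthogonal to $\cV_\gamma$ in $L^2(m)$.

\begin{theorem}\label{theo3}
Let $\gamma\in[0,\infty]$. The solutions $k\in\cV_\gamma$ of
\begin{equation}\label{3.4}
\cE^\gamma(\vp,k)=0\quad\text{for all }\vp\in\cV_\gamma
\end{equation}
are the multiples of an a.e.\ positive probability density $h_\gamma$. Further, there is a law $Q_\gamma$ on $C(\IR_+,C)$ such that in the regime {\rm(\ref{3.1})}, for $\alpha\ge\alpha_0$ and $f\in L^2(m)$,
\begin{equation}\label{3.5}
G_\alpha f\to G_\alpha^\gamma f\ \text{ and }\ h^{\ve,\kappa}\to h_\gamma\ \text{ in }L^2(m),\qquad Q^{\ve,\kappa}\to Q_\gamma\ \text{ weakly}.
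\end{equation}
\end{theorem}

\begin{proof}
We begin with the resolvents. By (\ref{2.1}), any sequence as in (\ref{3.1}) has a subsequence along which $G_\alpha f$ converges to some $g$, weakly in $H^1$ and strongly in $L^2(m)$. Multiply (\ref{2.2}) by $\ve$. Since
\[
\kappa\,|\cS(G_\alpha f,\vp)|\le c\sqrt{\ve\kappa}\,\|f\|_2\,\cS(\vp)^{1/2},
\]
we find $\la g,B\vp\ra=0$, that is, $Bg=0$. By (\ref{2.1}) and lower semicontinuity, $\cS(g)$ is finite if $\gamma>0$ and vanishes if $\gamma=\infty$. So $g\in\cV_\gamma$. Now take a compactly supported $\vp\in\cV_\gamma$ in (\ref{2.2}). The third term vanishes. The second vanishes if $\gamma=\infty$, and tends to $\gamma\cS(g,\vp)$ otherwise. By density $g$ solves (\ref{3.3}), and the first claim of (\ref{3.5}) follows. The same argument, applied to $h=\alpha_0G^*_{\alpha_0}h$ and based on (\ref{2.4}), shows that the $h^{\ve,\kappa}$ are relatively compact in $L^2(m)$, and that their limit points are probability densities solving (\ref{3.4}).

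\medskip
We turn to uniqueness in (\ref{3.4}). Let $k\ge0$ be a non-zero solution, and take $\vp=(k+\eta)^{-1}$ with $\eta>0$. The contribution of $\cS$ to $\cE^\gamma(\vp,k)$ is non-positive, so that
\[
\sum_\ell\sigma_\ell\|\partial_\ell\log(k+\eta)\|_2^2\le\sum_\ell\tau_\ell\int|x_\ell|\,|\partial_\ell\log(k+\eta)|\,dm .
\]
Hence $\|\nabla\log(k+\eta)\|_2\le c$, and by the Poincar\'e inequality the variance of $\log(k+\eta)$ stays bounded as $\eta\to0$. Since $m(k>0)>0$, this forces $m(k=0)=0$.

The solutions of (\ref{3.4}) are the fixed points of $\alpha(G_\alpha^\gamma)^*$. This operator is positive and preserves integrals, by the convergence just proved. By (\ref{2.3}), if $k$ is a solution then so are $k^+$ and $k^-$, and by the previous paragraph one of them vanishes. A solution with zero integral is therefore zero. This proves the statement about (\ref{3.4}) and the convergence of $h^{\ve,\kappa}$.

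\medskip
Finally, let $f_0,\dots,f_p$ be bounded functions on $\IR^N$ and $\alpha_j\ge\alpha_0$. By the Markov property,
\begin{equation}\label{3.6}
\begin{split}
\cH^{\ve,\kappa}&\stackrel{\rm def}{=}\int_{\IR_+^p}e^{-\sum\alpha_jt_j}\,\IE\big[f_0(X_0)f_1(X_{t_1})\cdots f_p(X_{t_1+\dots+t_p})\big]\,dt\\
&=\la h,\,f_0\,G_{\alpha_1}(f_1\cdots G_{\alpha_p}f_p)\ra .
\end{split}
\end{equation}
This converges to the same expression with $h_\gamma$ and the $G^\gamma_{\alpha_j}$. Choose for the $f_j$ continuous functions of $w$. By the injectivity of the Laplace transform, all limit points of $Q^{\ve,\kappa}$ have the same finite dimensional distributions. Tightness concludes the proof.
\end{proof}

When $\cV_\gamma=\ov\cV$, the form $\cE^\gamma$ is the restriction of $\cE$ to $\ov\cV$. The limits then depend neither on $\gamma$, nor on the drift, nor on the stirring. We denote them by $\ov G_\alpha$, $\ov h$, $\ov\cH$ and $\ov Q$. We call the stirring {\it sufficient} for $B$ when $\cV_\infty=\ov\cV$. By Lemma \ref{lem1},
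\begin{equation}\label{3.7}
\text{the full stirring is sufficient for every drift.}
\end{equation}

\section{The stirring threshold}

We now determine when $Q_\gamma$ is effective. For $\beta\in\IR^n$ we set
\begin{equation}\label{4.1}
\xi_\beta=\sum_i\beta_i(s_i-\Pi s_i),\qquad \cN_\gamma=\{\beta\in\IR^n;\ \la\xi_\beta,f\ra=0\text{ for all }f\in\cV_\gamma\}.
\end{equation}
The linear space $\cN_\gamma$ contains the plane $\cT^\perp$. For finite $\gamma$ the spaces $\cV_\gamma$ have the same compactly supported elements, so that $\cN_\gamma=\cN_0$. This space does not depend on the stirring or on the $\delta_\ell$.

\begin{theorem}\label{theo4}
If $\cN_\gamma=\IR^n$, then $Q_\gamma$ is effective. Conversely, if $Q_\gamma$ is effective, then the three vectors $\beta^{(p)}$ in {\rm(\ref{2.5})} belong to $\cN_\gamma$.
\end{theorem}

\begin{proof}
We fix $\alpha\ge\alpha_0$, and all limits are taken in the regime (\ref{3.1}). The law $Q_\gamma$ is stationary. Its one-time marginal is the image of $h_\gamma\,dm$, and is thus carried by $\mathring C$. So its paths spend no time on $\partial C$, and the time integrals of $\wh q_i(W)$ and $\wt A\psi(W)$ are $Q_\gamma$-a.s.\ continuous functionals of the path.

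\medskip
Assume that $\cN_\gamma=\IR^n$, and let $\psi\in C_c^\infty(\IR^2)$. By (\ref{1.6}),
\[
f\stackrel{\rm def}{=}L(\psi\circ w)-(\wt A\psi)\circ w=\sum_i\chi_i(w)(s_i-\Pi s_i),\quad\text{with }\chi_i\in C_c^\infty(\IR^2).
\]
This bounded function is orthogonal to $\cV_\gamma$, so $g=G_\alpha f$ tends to $0$ in $L^2(m)$. The process $g(X_t)-\int_0^t(\alpha g-f)(X_r)\,dr$ is a martingale. Thus, for $t<t'$ and any functional $F$ of $(W_r)_{r\le t}$ with $|F|\le1$,
\[
\Big|\IE\Big[F\int_t^{t'}f(X_r)\,dr\Big]\Big|\le\big(2+\alpha(t'-t)\big)\|h\|_2\|g\|_2\longrightarrow0 .
\]
By (\ref{1.6}) the expectation in the left member equals $\IE[F(\psi(W_{t'})-\psi(W_t)-\int_t^{t'}\wt A\psi(W_r)\,dr)]$. Taking $F$ continuous and passing to the limit, we see that $Q_\gamma$ is effective.

\medskip
Assume now that $Q_\gamma$ is effective, and consider a limit point of the laws of $(W,S)$. Since all moments are uniformly bounded, the martingale properties stated above (\ref{2.5}), and the formula (\ref{2.5}) for the brackets of $W$, remain true in the limit. Since $Q_\gamma$ is effective, the brackets are also given by (\ref{2.5}) with $\int_0^t\wh q_i(W_r)\,dr$ in place of $S_t^i$. Brackets are limits of sums of products of increments, so they do not depend on the filtration, and the two expressions agree. Therefore, if $\beta$ is one of the $\beta^{(p)}$, then $\int_0^t\xi_\beta(X_r)\,dr$ tends to $0$ in probability. It also does so in $L^1$, as its second moment is at most $ct^2$. For bounded $\vp$ we obtain
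\[
\la h\vp,G_\alpha\xi_\beta\ra=\int_0^\infty\alpha e^{-\alpha t}\,\IE\Big[\vp(X_0)\int_0^t\xi_\beta(X_r)\,dr\Big]dt\longrightarrow0 .
\]
By (\ref{3.5}), $h_\gamma\,G_\alpha^\gamma\xi_\beta=0$. As $h_\gamma>0$ a.e., we find $G_\alpha^\gamma\xi_\beta=0$, that is, $\beta\in\cN_\gamma$.
\end{proof}

\begin{corollary}\label{cor4}
Assume that the stirring is sufficient, and let $\kappa_\ve\in[0,1]$.

{\rm i)} If $\kappa_\ve/\ve\to\infty$ as $\ve\to0$, then $Q^{\ve,\kappa_\ve}\to\ov Q$. The law $\ov Q$ is effective, and equals $\wt P$ when the spectrum is simple.

{\rm ii)} If $\cN_0=\IR^n$, then all limit points of $Q^{\ve,\kappa_\ve}$ are effective, whatever the choice of $\kappa_\ve$.

{\rm iii)} If one of the $\beta^{(p)}$ is not in $\cN_0$, then $Q^{\ve,\kappa_\ve}$ converges to an effective law if and only if $\kappa_\ve/\ve\to\infty$.

The assumption of {\rm iii)} holds for all $(\delta_{2i})$ outside a hyperplane as soon as $\cN_0\ne\IR^n$. It holds for all $(\delta_{2i})$ if the spectrum is simple and $\dim\cN_0=2$.
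\end{corollary}

\begin{proof}
If $\cV_\infty=\ov\cV$ then $\cN_\infty=\IR^n$. Statements i), ii), iii) follow from Theorems \ref{theo3} and \ref{theo4} and from (\ref{1.8}), applied along sequences on which $\kappa_\ve/\ve$ converges in $[0,\infty]$. For the last two claims, note that $\beta^{(0)}=(1+\delta_{2i})_i$, and that for a simple spectrum the three $\beta^{(p)}$ are linearly independent.
\end{proof}

Together with (\ref{3.7}), this proves (\ref{0.2}) and (\ref{0.5}).

\begin{remark}\rm
If the flow of $B$ is ergodic on almost every level set of $w$, then $\cV_0=\ov\cV$, and ii) applies. At the other extreme, for $B=0$ one has $\cN_0=\cT^\perp$. So the condition in (\ref{0.2}) is the best possible one that is valid for all drifts, for each $N$, each simple spectrum and each forcing. \hfill$\square$
\end{remark}

\section{Galerkin-Navier-Stokes drifts}

In this section we apply Corollary \ref{cor4} to the Navier-Stokes non-linearity. Let $K=\{\pm k_1,\dots,\pm k_n\}$ be a set of $2n$ wave vectors of a flat torus, with $|k_i|^2=\mu_i$. We write $z_{k_i}=x_{2i-1}+{\rm i}x_{2i}$ and $z_{-k}=\ov{z_k}$, and also index $s$ and $\theta$ by $K$, so that $z_k=\sqrt{s_k}\,e^{{\rm i}\theta_k}$. Up to a non-zero factor, which does not affect the spaces $\cV_\gamma$, the Galerkin drift (see Remark 1.1 of \cite{SWb}) is the conservative field
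\begin{equation}\label{5.1}
Bz_k=\sum_{\{p,q\}\subset K,\ p+q=k}\det(p,q)\,(|p|^{-2}-|q|^{-2})\,z_pz_q .
\end{equation}
We say that $p_1,p_2$ {\it generate} $K$ if one can write $K=\{\pm p_1,\dots,\pm p_n\}$ in such a way that each $p_j$, $j\ge3$, is the sum of two vectors of $\{\pm p_1,\dots,\pm p_{j-1}\}$ which are not parallel and have different lengths. Conditions of this type govern the propagation of an additive noise in \cite{EM}, \cite{HM}.

\begin{theorem}\label{theo5a}
If $p_1,p_2$ generate $K$, then the stirring formed by the two rotations $\partial_{\theta_{p_1}}$, $\partial_{\theta_{p_2}}$ is sufficient for {\rm(\ref{5.1})}. When $\rho^2\ge5$, the vectors $(1,0)$ and $(1,1)$ generate $\{k\in\IZ^2;\ 0<|k|\le\rho\}$.
\end{theorem}

\begin{proof}
Since $\partial/\partial\ov{z_r}=z_r(\partial_{s_r}+\frac{\rm i}{2s_r}\partial_{\theta_r})$, we have a.e., for $f\in H^1$,
\begin{equation}\label{5.2}
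Bf=\sum_{\{p,q,r\}}\det(p,q)\,z_pz_qz_r\,Y_{pqr}f,\qquad
Y_{pqr}=\sum_{\rm cyclic}(|p|^{-2}-|q|^{-2})\Big(\partial_{s_r}+\frac{\rm i}{2s_r}\partial_{\theta_r}\Big).
\end{equation}
The first sum runs over the non-collinear triples in $K$ with $p+q+r=0$.

Let $f\in\cV_0$ be real, and consider such a triple, with $|p|\ne|q|$. Suppose that $f$ does not depend on $\theta_p,\theta_q$. Then the terms of (\ref{5.2}) depend on these two angles only through the products of three $z$'s. Exactly one triple contains both $p$ and $q$, so the coefficient of $e^{{\rm i}(\theta_p+\theta_q)}$ in the equation $Bf=0$ gives $Y_{pqr}f=0$. The imaginary part of this identity shows that $f$ does not depend on $\theta_r$. Its real part reads $\nu_{pqr}\cdot\nabla_sf=0$, and the $r$-component of $\nu_{pqr}$ is not zero.

Starting from $f\in\cV_\infty$, we apply this step successively with $r=-p_3,\dots,-p_n$. We find that $f=F(s)$, and that $\nabla F$ is orthogonal to $n-2$ vectors of $\cT$. These are linearly independent, since each involves a new coordinate. Lemma \ref{lem1} gives $f\in\ov\cV$.

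\medskip
For the second claim, all vectors with $|k|^2\le4$ are reached, up to sign, through
\[
\begin{array}{lll}
(0,1)=(1,1)-(1,0),&(2,1)=(1,1)+(1,0),&(1,2)=(1,1)+(0,1),\\
(2,0)=(2,1)-(0,1),&(0,2)=(1,2)-(1,0),&(1,-1)=(2,0)-(1,1).
\end{array}
\]
We continue by induction on $|k|$. Up to a symmetry of $\IZ^2$, a vector with $|k|^2\ge5$ is either $(j,l)=(j-1,l)+(1,0)$ with $j\ge2$, $l\ge1$, or $(j,0)=(j-1,1)+(1,-1)$ with $j\ge3$. In both cases the summands are shorter than $k$, not parallel, and of different lengths.
\end{proof}

The next example shows that the threshold remains sharp when all modes interact. It uses an additional first integral. Such integrals of small truncations have long been studied, see \cite{Hald}, and we claim no novelty for this one.

\begin{theorem}\label{theo5b}
On the torus $(\IR/\frac{2\pi}{\sqrt3}\IZ)\times(\IR/2\pi\IZ)$ take
\[
k_1=(0,1),\quad k_2=(\sqrt3,0),\quad k_3=(\sqrt3,1),\quad k_4=(\sqrt3,2),
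\]
so that $(\mu_i)=(1,3,4,7)$. Consider the drift {\rm(\ref{5.1})}, with either the full stirring or the two rotations $R_1,R_2$. For all $a$ and $(\delta_\ell)$, one has $Q^{\ve,\kappa_\ve}\to\wt P$ if and only if $\kappa_\ve/\ve\to\infty$.
\end{theorem}

\begin{proof}
Since $k_3=k_1+k_2$ and $k_4=k_1+k_3$, both stirrings are sufficient. By Corollary \ref{cor4} we only need to show that $\dim\cN_0=2$. With $z_i=z_{k_i}$, the flow of $B$ is, up to a constant factor,
\[
\dot z_1=\tfrac1{12}\ov z_2z_3+\tfrac3{28}\ov z_3z_4,\quad \dot z_2=-\tfrac34\ov z_1z_3,\quad
\dot z_3=\tfrac23z_1z_2-\tfrac67\ov z_1z_4,\quad \dot z_4=\tfrac34z_1z_3 .
\]
Let $Y={\rm Im}(z_2\ov z_3^{\,2}z_4-8z_1^2z_2\ov z_4)$. The time derivatives of ${\rm Im}(z_1z_2\ov z_3)$ and ${\rm Im}(z_1z_3\ov z_4)$ are $\frac3{28}Y$ and $-\frac1{12}Y$. Hence
\[
I={\rm Im}(7z_1z_2\ov z_3+9z_1z_3\ov z_4)
\]
is conserved. The average of $2I^2$ over the angles is $\varrho=s_1s_3(49s_2+81s_4)$. Let $b(w)\in\cT$ be the barycenter of $\Delta_w$ for the weight $\varrho$, minus its ordinary barycenter. Testing $\xi_\beta$ against the functions $\chi(w)I^2\in\cV_0$, and using the continuity of $b$, we see that $\cN_0$ is orthogonal to $b(w)$ for all $w\in\mathring C$.

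Fix $u=1$ and let $y_1\to0$. Then $s_1\to1$, and for small $y_1$ the vector $(t_2,t_3,t_4)=(\frac23s_2,\frac34s_3,\frac67s_4)/y_1$ is uniform on the standard simplex. The normalized weight converges to a multiple of $t_3(7t_2+9t_4)$, which moves the mean of $t$ from $(1,1,1)/3$ to $(23,32,25)/80$. Therefore
\[
b(w)/y_1\to(6,-99,128,-35)/1440 .
\]
Next let $y_2\to0$. Then $s_4\to1$, and $(t_1,t_2,t_3)=(6s_1,\frac43s_2,\frac34s_3)/y_2$ is uniform on the simplex. The limiting weight $t_1t_3$ moves the mean to $(2,1,2)/5$, so that
\[
b(w)/y_2\to(1,-9,8,0)/90 .
\]
The two limits are linearly independent, whence $\dim\cN_0=2$.
\end{proof}

\section{The rate of convergence}

In this section and in the appendices the spectrum is simple and the stirring is full, as in \cite{SWb}. The drift is any conservative field. By Corollary \ref{cor4}, $\ov h\,dm$ is the measure $\ov\nu$ in (\ref{0.3}).

\begin{theorem}\label{theo6}
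For all $\ve>0$ and $0<\kappa\le1$,
\begin{equation}\label{6.1}
|\la h^{\ve,\kappa}-\ov h,f\ra|\le c\,\frac\ve\kappa\,\|f\|_{16}\quad\text{for all }f\in L^{16}(m).
\end{equation}
Further, if $|f_j|\le1$ in {\rm(\ref{3.6})}, then
\begin{equation}\label{6.2}
|\cH^{\ve,\kappa}-\ov\cH|\le c(p,\alpha_1,\dots,\alpha_p)\,\frac\ve\kappa .
\end{equation}
\end{theorem}

\begin{proof}
Set $e=h-\ov h$, so that $\cS(e)=\cS(h)<\infty$. By Proposition \ref{prop2a}, Lemma \ref{lem1} and density,
\begin{equation}\label{6.3}
\cE(\vp,h)=0\quad\text{and}\quad\cE_\alpha(G_\alpha f,\vp)=\la f,\vp\ra\qquad\text{for all }\vp\in\ov\cV .
\end{equation}
Given $f\in L^{16}(m)$, let $\wt f=f-\la f,\ov h\ra$. The operator $\ov G_{\alpha_0}$ is compact, and by Theorem \ref{theo3} the fixed points of $\alpha_0\ov G^{\,*}_{\alpha_0}$ are the multiples of $\ov h$. By the Fredholm alternative, the equation $g-\alpha_0\ov G_{\alpha_0}g=\ov G_{\alpha_0}\wt f$ has a solution with $\|g\|_2\le c\|f\|_2$. It belongs to $\ov\cV$, and $\cE(g,\vp)=\la\wt f,\vp\ra$ for $\vp\in\ov\cV$. By (\ref{6.3}) and Proposition \ref{propB},
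\begin{equation}\label{6.4}
|\la e,f\ra|=|\la\wt f,h\ra-\cE(g,h)|\le c\,\|f\|_{16}\,\cS(e)^{1/2}.
\end{equation}
In particular $\|e\|_1\le c\,\cS(e)^{1/2}$. Since also $\|e\|_1\le2$, (\ref{1.11}) and (\ref{1.9}) give
\[
\cE(e,e)\ge-c\|e\|_1^2\ge-c'\cS(e)^{1/2}.
\]
On the other hand, we can use (\ref{2.4}), the identity $\cE(\ov h,h)=0$, and Proposition \ref{propB} applied to the solution $\ov h$ of (\ref{3.4}). They yield
\[
\cE(e,e)+\frac\kappa\ve\,\cS(e)\le-\cE(e,\ov h)\le c\,\cS(e)^{1/2}.
\]
Hence $\cS(e)^{1/2}\le c\,\ve/\kappa$, and (\ref{6.1}) follows from (\ref{6.4}).

\medskip
Now let $f,f'\in L^{16}(m)$, $\alpha\ge\alpha_0$, and redefine $e=G_\alpha f-\ov G_\alpha f$. By (\ref{2.1}), (\ref{6.3}) and Proposition \ref{propB},
\[
\cE_\alpha(e,e)+\frac\kappa\ve\,\cS(e)\le\la f,e\ra-\cE_\alpha(\ov G_\alpha f,e)\le c(\alpha)\|f\|_{16}\,\cS(e)^{1/2},
\]
so that $\cS(e)^{1/2}\le c(\alpha)\|f\|_{16}\,\ve/\kappa$. As $\cE_\alpha(e,\cdot)$ vanishes on $\ov\cV$, Proposition \ref{propB} also gives
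\begin{equation}\label{6.5}
|\la e,f'\ra|=|\la e,f'\ra-\cE_\alpha(e,\ov G^{\,*}_\alpha f')|\le c(\alpha)\,\frac\ve\kappa\,\|f\|_{16}\|f'\|_{16}.
\end{equation}
To obtain (\ref{6.2}), replace $h,G_{\alpha_1},\dots,G_{\alpha_p}$ in (\ref{3.6}) by their limits, one at a time and from left to right. The first error is controlled by (\ref{6.1}). The others are controlled by (\ref{6.5}), because the $G_{\alpha_j}$ are bounded on $L^\infty$, while by (\ref{B.1}) the $\ov G^{\,*}_{\alpha_j}$ are bounded on $L^{16}(m)$ and $\ov h\in L^{16}(m)$.
\end{proof}

\begin{remark}\label{rem6}\rm
The stationary density of $L$ is proportional to $\exp\{-\sum_is_i/(a(1+\delta_{2i}))\}$. If $(1+\delta_{2i})^{-1}$ is an affine function of $\mu_i^{-1}$, this is a function of $w$, and $h^{\ve,\kappa}=\ov h$ for all $\ve,\kappa$. In all other cases $\ov h\,dm$ is not stationary for $L$. By \cite{Ech} there is then $\vp\in C_c^\infty(\IR^N)$ with $\la L\vp,\ov h\ra=1$. Since $\la\cL\vp,\ov h\ra=1$ and $\la\cL\vp,h\ra=0$,
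\[
\|h^{\ve,\kappa}-\ov h\|_1\ge\|\cL\vp\|_\infty^{-1}\ge c\,\ve\,/\,(\ve+\kappa+\|B\vp\|_\infty).
\]
Thus for $B=0$ the distance is of the exact order $\ve/\kappa$ when $\ve\le\kappa$. For fixed $\kappa$ and any fixed drift, it is of the exact order $\ve$. \hfill$\square$
\end{remark}

\section{A sharper condensation bound}

We return to the general assumptions of Section 1, and denote by $\ov\mu$ the average of those $\mu_i$ which exceed $1$.

\begin{theorem}\label{theo7}
If $\cN_\gamma=\IR^n$, in particular if the stirring is sufficient and $\gamma=\infty$, then in the regime {\rm(\ref{3.1})}
\begin{equation}\label{7.1}
2\lim\IE[U_0-V_0]\le(B_1-B_0)/\ov\mu .
\end{equation}
For a simple spectrum and the full stirring, $2\,\IE[U_0-V_0]\le(B_1-B_0)/\ov\mu+c\,\ve/\kappa$ for all $\ve>0$ and $0<\kappa\le1$.
\end{theorem}

\begin{proof}
Let $j$ be the number of indices with $\mu_i=1$, and set $t_i=(1-1/\mu_i)s_i$ for $i>j$. We first check that $\Pi t_i$ is non-decreasing in $i$. For a simple spectrum this is Theorem 2.3 of \cite{SWa}, and its proof by exchange of coordinates extends as follows. Given $w$, the vector $t$ lies in the simplex $\sum t_i=u-v$. Its density there is proportional to $(v-\sum t_i/(\mu_i-1))_+^{j-1}$, read as an indicator function when $j=1$. If $i<k$ and $t_i>t_k$, exchanging $t_i$ and $t_k$ does not decrease this density. Hence $\Pi(t_k-t_i)\ge0$.

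Chebyshev's sum inequality now gives
\begin{equation}\label{7.2}
\sum_i(\mu_i-1)\,\Pi s_i=\sum_{i>j}\mu_i\,\Pi t_i\ge\ov\mu\,(u-v).
\end{equation}
By stationarity and (\ref{1.6}), $2\sum_i(\mu_i-1)\la h,s_i\ra=B_1-B_0$, and by (\ref{3.5}) the same holds for $h_\gamma$. Since $h_\gamma\in\cV_\gamma$ and $\cN_\gamma=\IR^n$, we have $\la h_\gamma,s_i\ra=\la h_\gamma,\Pi s_i\ra$. Integrating (\ref{7.2}) against $h_\gamma$ proves (\ref{7.1}). The last claim follows from (\ref{6.1}) with $f=u-v$.
\end{proof}

\begin{remark}\rm
The bound (\ref{7.1}) implies Theorem 6.1 of \cite{SWb}. Indeed, let the spectrum be simple, $2\le i_0\le n$, and $t=(i_0-2)/(n-1)$, so that $\ov\mu\ge(1-t)\mu_{i_0}$. The left member of (\ref{7.1}) is also at most $2\,\IE[U_0]=B_0$. Combining the two bounds with weights $1-t$ and $t$, we see that it is at most $(B_1-B_0)/\mu_{i_0}+tB_0$, which is smaller than the bound (6.1) of \cite{SWb}. For the truncations of the square torus in Theorem \ref{theo5a}, one has $\ov\mu\sim\rho^2/2$ as $\rho\to\infty$. \hfill$\square$
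\end{remark}

\appendix
\section{Appendix: A uniform Poincar\'e inequality}

In this appendix we show that the full stirring controls the fluctuations on the level sets of $w$, with no loss near the singular rays $u=\mu_iv$. The spectrum is simple, and we write $\omega=(1+1/u)^{1/2}$. We start with an affine invariant form of the weighted Poincar\'e inequality of \cite{BS}.

\begin{lemma}\label{lemA}
If $s$ is uniform on a convex body $P\subset\IR^d$, and $F\in H^1_{\rm loc}(\mathring P)$, then
\begin{equation}\label{A.1}
{\rm Var}\,F(s)\le c(d)\,E\big[\sup\{(\xi\cdot\nabla F(s))^2;\ s\pm\xi\in P\}\big].
\end{equation}
\end{lemma}

\begin{proof}
By affine invariance and John's theorem, we may assume that $P$ contains the unit ball and is contained in the concentric ball of radius $d$. Write $s=r\vartheta$ with $\vartheta\in\partial P$ and $0\le r\le1$. The ball of radius $1-r$ around $s$ lies in $P$, so the supremum is at least $(1-r)^2|\nabla F(s)|^2$. We may assume that $F$ has mean zero on $P/2$. The usual Poincar\'e inequality on convex sets then bounds $\int_{P/2}F^2$ as required. For the remainder of $P$ we use Hardy's inequality
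\[
\int_{1/4}^1G^2dr\le4\int_{1/4}^1(1-r)^2G'^2dr,\quad\text{when }G(1/4)=0 .
\]
We apply it to $G(r)=\min(4r-1,1)F(r\vartheta)$ and integrate over $\vartheta$. The volume element is $r^{d-1}dr$ times a measure on $\partial P$, so this bounds $\int_{P\setminus(P/2)}F^2$ by $c(d)(\int_{P/2}F^2+\int_P(1-r)^2|\nabla F|^2)$.
\end{proof}

\begin{proposition}\label{propA}
For $\vp\in H^1$ one has $\|\omega^{-1}(\vp-\Pi\vp)\|_2^2\le c\,\cS(\vp)$.
\end{proposition}

\begin{proof}
Let $F(s)$ be the average of $\vp$ over the angles. Then $\|\vp-F(s)\|_2^2\le\sum_i\|R_i\vp\|_2^2$. For $i<j<k$, the eight functions $T_J\vp$ attached to these three pairs are, up to sign, the corresponding coefficients of the form $\frac14du\wedge dv\wedge d\vp$. A rotation of the angles acts on them by an orthogonal matrix. So $\cS$ is invariant under these rotations, and by convexity $\cS(F(s))\le\cS(\vp)$. By (\ref{1.12}),
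\begin{equation}\label{A.2}
\cS(F(s))=2\int\sum_{i<j<k}s_is_js_k\,(\nu_{ijk}\cdot\nabla F)^2\,dm .
\end{equation}
Let $s\in\Delta_w$, and let $s_k\ge s_j$ be its two largest coordinates. If $s\pm\xi\in\Delta_w$, then $\xi\in\cT$ and $|\xi_i|\le s_i$ for all $i$. A vector of $\cT$ is determined by its coordinates outside $\{j,k\}$, so that
\[
\xi=(\mu_j^{-1}-\mu_k^{-1})^{-1}\sum_{i\ne j,k}\xi_i\,\nu_{ijk}.
\]
Moreover $s_k\ge u/n$, whence $s_i^2\le s_is_j\le n\,s_is_js_k/u$ for $i\ne j,k$. It follows that $(\xi\cdot\nabla F)^2$ is at most $c/u$ times the integrand in (\ref{A.2}). Applying Lemma \ref{lemA} on each $\Delta_w$, we obtain $\|\sqrt u\,(F(s)-\Pi\vp)\|_2^2\le c\,\cS(\vp)$. Since $\omega^{-2}\le\min(1,u)$, the claim follows.
\end{proof}

\section{Appendix: Regularity for the effective equation}

This appendix shows that a solution of the effective equation also solves the equation on $\IR^N$, up to an error controlled by the stirring. The assumptions are those of Section 6, and constants may also depend on $\alpha$.

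\begin{proposition}\label{propB}
Let $\alpha\ge0$, $f\in L^{16}(m)$, $g\in\ov\cV$, and $A=\|f\|_{16}+\|g\|_2$. Let $r(\vp)$ stand either for $\cE_\alpha(g,\vp)-\la f,\vp\ra$ or for $\cE_\alpha(\vp,g)-\la f,\vp\ra$. If $r$ vanishes on $\ov\cV$, then
\begin{align}
\|g\|_{16}&\le cA,\label{B.1}\\
|r(\vp)|&\le cA\,\cS(\vp)^{1/2}\quad\text{for all }\vp\in H^1.\label{B.2}
\end{align}
\end{proposition}

\begin{proof}
We obtain (\ref{B.1}) by three steps of Moser's iteration. Given $p\in\{4,8,16\}$ and $R>0$, set $\Phi(t)=t(|t|\wedge R)^{p-2}$ and $\Psi(t)=t(|t|\wedge R)^{p/2-1}$. These are Lipschitz functions, with $\Phi'\ge c\Psi'^2$ and $|\Phi|^{p/(p-1)}\le\Psi^2$. We use the identity $r(\Phi(g))=0$. The first order part of $\cE$ contributes
\[
\sum_\ell\tau_\ell\int x_\ell\,\partial_\ell(\Theta(g))\,dm=\sum_\ell\tau_\ell\int(x_\ell^2/a-1)\,\Theta(g)\,dm,
\]
where $\Theta(t)$ equals $\int_0^t\Phi(t')dt'$ or $\int_0^tt'\Phi'(t')dt'$, according to the case. Both functions are non-negative and their sum is $\Psi^2$, so this contribution is at least $-c\|\Psi(g)\|_2^2$. With Young's inequality we find
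\[
\|\Psi(g)\|^2_{H^1}\le c\|\Psi(g)\|_2^2+c\|f\|_p^p .
\]
By (\ref{1.9}), $\|\Psi(g)\|_2^2\le c\|\Psi(g)\|_1^2+c\|f\|_p^p$. Letting $R\to\infty$ gives $\|g\|_p\le c(\|g\|_{p/2}+\|f\|_p)$, and (\ref{B.1}) follows.

\medskip
For (\ref{B.2}) we use the coordinates $\zeta=(\sqrt{y_1},\sqrt{y_2})\in(0,\infty)^2$ on $\mathring C$. Each $\zeta_j$ is a seminorm on $\IR^N$, and since the spectrum is simple it vanishes exactly on a two-dimensional plane. On the complement $\Omega$ of the two planes, $|\nabla\zeta_j|\le c$ and $|\nabla^2\zeta_j|\le c/\zeta_j$. Also, $|\zeta|$ is comparable to $|x|$. Under $m$ the density of $\zeta$ is
\[
\varpi(\zeta)=c\,\zeta_1\zeta_2\,{\rm vol}(\Delta_w)\,e^{-u/2a}.
\]
By (\ref{1.5}) the volume is non-decreasing in $y_1,y_2$ and homogeneous of degree $n-2$. Its logarithm is thus a Lipschitz function of $(\log\zeta_1,\log\zeta_2)$. The function $d(\zeta)=\min(\zeta_1,\zeta_2,1/|\zeta|)$ is $1$-Lipschitz and at most $1$, and we see that
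\begin{equation}\label{B.3}
\begin{array}{l}
\text{on each disc $D$ with center $\zeta$ and radius $d(\zeta)/4$,}\\
\text{the functions $d$, $\omega$ and $\varpi$ vary by at most a factor $c$.}
\end{array}
\end{equation}

Write $g=\psi(\zeta)$, with $\psi\in H^1_{\rm loc}$. Let $L^\sharp$ stand for $L-\alpha$ in the first case, and in the second for its formal adjoint in $L^2(m)$, namely
\[
\sum_\ell\big(\sigma_\ell\partial_\ell^2+(\tau_\ell-\sigma_\ell/a)x_\ell\partial_\ell+\tau_\ell(1-x_\ell^2/a)\big)-\alpha .
\]
On functions of $\zeta$, the chain rule gives in $\Omega$
\begin{equation}\label{B.4}
L^\sharp(\psi(\zeta))=\sum_{j,k}\Gamma_{jk}(x)\,\partial_{jk}^2\psi+\Gamma'(x)\cdot\nabla\psi+\Gamma''(x)\,\psi,\qquad
\Gamma_{jk}=\sum_i\frac{\sigma_{2i}\,\eta_i^j\eta_i^k\,s_i}{\zeta_j\zeta_k},
\end{equation}
with $|\Gamma|\le c$, $|\Gamma'|\le c/d$ and $|\Gamma''|\le c/d^2$.

The averaged matrix $\ov\Gamma=\Pi\Gamma$ is uniformly elliptic. Indeed, $\Gamma_{jj}\ge c$ and $|\Gamma_{12}|\le c'\min(\zeta_1/\zeta_2,\zeta_2/\zeta_1)$, which settles two sectors adjacent to the axes. In the remaining sector we use that $\ov\Gamma$ is continuous, homogeneous of degree $0$, and positive definite because $\wh q_1,\wh q_n>0$.

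The identities $r(\chi(\zeta))=0$, $\chi\in C_c^\infty((0,\infty)^2)$, say that $\psi$ is a weak solution of an equation in divergence form, with principal matrix $\varpi\ov\Gamma$ and right member $\varpi\,\Pi f$. The coefficients are locally Lipschitz, since the $\wh q_i$ are Lipschitz by Lemma 2.1 of \cite{SWa}. By Theorem 8.8 of \cite{GT}, $\psi\in H^2_{\rm loc}$. Hence $g\in H^2_{\rm loc}(\Omega)$, (\ref{B.4}) holds a.e., and the function $k=L^\sharp g+f$ satisfies
\begin{equation}\label{B.5}
r(\vp)=-\la k,\vp\ra\ \text{ for }\vp\in C_c^\infty(\Omega),\qquad\text{and}\qquad \Pi k=0 .
\end{equation}

We next estimate $k$. For a symmetric $2\times2$ matrix $H$, diagonalizing $\ov\Gamma$ gives Bernstein's inequality
\[
({\rm tr}\,\ov\Gamma H)^2/\det\ov\Gamma\ge c|H|^2+2\det H .
\]
The Hessian determinant of a compactly supported function has zero integral. So $\int|\nabla^2\chi|^2d\zeta\le c\int({\rm tr}\,\ov\Gamma\nabla^2\chi)^2d\zeta$ for compactly supported $\chi\in H^2$. When a disc $D$ as in (\ref{B.3}) is rescaled to unit size, the equation $\Pi k=0$ has bounded lower order coefficients. The standard cut-off and interpolation argument (see the proof of Theorem 9.11 of \cite{GT}) therefore gives, with $D'$ the concentric disc of half the radius,
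\[
\int_{D'}(|\nabla^2\psi|^2+d^{-2}|\nabla\psi|^2)\,d\zeta\le c\int_D((\Pi f)^2+d^{-4}\psi^2)\,d\zeta .
\]
As $d$ is $1$-Lipschitz, we can cover the quadrant by discs $D'$ such that the discs $D$ have bounded overlap. We insert the weight $\omega^2\varpi$ with the help of (\ref{B.3}), and sum. By (\ref{B.4}) and H\"older's inequality,
\[
\|\omega k\|_2\le c\big(\|\omega f\|_2+\|\omega d^{-2}g\|_2\big)\le c\,\|\omega d^{-2}\|_{16/7}\,(\|f\|_{16}+\|g\|_{16}).
\]
The norm of $\omega d^{-2}$ is finite because $N\ge8$. Indeed, $\zeta_j^{-32/7}$ is integrable on the unit sphere since $32/7<N-2$. The singularity at the origin has order $48/7<N$, and the growth at infinity is polynomial. With (\ref{B.1}) we have shown that $\|\omega k\|_2\le cA$.

The two planes have codimension at least $6$, so $C_c^\infty(\Omega)$ is dense in $H^1$, and the first identity of (\ref{B.5}) extends to $\vp\in H^1$. Using $\Pi k=0$ and Proposition \ref{propA}, we conclude that
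\[
|r(\vp)|=|\la k,\vp-\Pi\vp\ra|\le\|\omega k\|_2\,\|\omega^{-1}(\vp-\Pi\vp)\|_2\le cA\,\cS(\vp)^{1/2}.\qedhere
\]
\end{proof}

\end{document}
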